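\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
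\DeclareMathOperator{\codim}{codim}

\title{Algebraicity of Mass Growth in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the masses of the iterates of an object under an auto-equivalence obey a linear recurrence over the integers, up to bounded error, in triangulated categories which are one-dimensional in a suitable sense. These include the derived categories of representation-finite algebras of finite global dimension and the Calabi--Yau categories of all Dynkin quivers. It follows that in these categories entropy is the logarithm of an algebraic unit, and that Thurston's theorem on the growth of curves holds for objects.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thurston proved that each diffeomorphism of a surface determines a finite set of algebraic integers such that the lengths of the iterates of any simple closed curve grow at the rate of one of them. The diffeomorphism is isotopic to a pseudo-Anosov one exactly when there is a single rate and it exceeds $1$ \cite[Theorem 5]{Thu}. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} proposed a parallel theory for triangulated categories, in which curves become objects and length becomes mass with respect to a Bridgeland stability condition. They defined the entropy $h_t(\alpha)$ of a functor $\alpha$, found in their examples that $e^{h_t(\alpha)}$ is algebraic in $e^t$, and asked how generally this holds \cite[\S 4.1]{DHKK}. Ikeda \cite{Ike} compared entropy with the growth of masses, and the growth rates of individual objects were used in \cite{FFHKL} to define pseudo-Anosov auto-equivalences. Woolf \cite{Woo}, with a view to a classification like Thurston's, showed that mass growth controls the displacement of an auto-equivalence on the stability space. These general results do not say which rates occur, nor that there are finitely many.

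Where algebraicity is known, it is because a matrix computing the growth is at hand. This may be the action on a lattice, as for the Serre functor of a quiver \cite{DHKK} and for abelian varieties \cite{Fan}. It may also come from a surface or an explicit automaton, as for the $2$-Calabi--Yau categories of type $A$ \cite{KS,BDL1,BDL2} and of rank two \cite{Heng}. Neither source is available in general. For instance, the Artin--Tits group of type $E_8$ acts on the Grothendieck group of its $2$-Calabi--Yau category through a finite group, and no model of the objects by curves is known. We show that a matrix exists whenever every object can be built from a fixed finite set by taking a single cone. Figure \ref{dictionary} lists the surface notions which guide the argument.

\begin{figure}[ht]
\begin{tabular}{c|c}
Surfaces & One-dimensional categories\\
\hline\hline
Train track & Quiver presenting the objects\\
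\hline
Weights on the branches & Dimension vector\\
\hline
Self-intersection number & $\dim \Hom^*(E,E)$\\
\hline
Measured lamination & Rank function\\
\hline
\end{tabular}
\caption{A heuristic dictionary for the proof.}
\label{dictionary}
\end{figure}

We treat two classes of categories $\D$, and call both \emph{one-dimensional}. The first consists of the Ext-finite categories in which every object is the cone of a morphism between sums of shifts of finitely many fixed objects. It contains the derived category of every representation-finite algebra of finite global dimension, although these are often derived wild. The second consists of the $N$-Calabi--Yau categories of Dynkin quivers, for $N\geq 2$. Each of these categories comes with an integer $r$, which for the second class is the number of positive roots.

Write $p(X,E)=\sum_d \dim\Hom(X[d],E)\,q^d$. In both of the examples just named, Ikeda's mass with parameter for a standard stability condition is, up to normalisation, the value at $q=e^t$ of $p(X,E)$ for a suitable $X$. Our main result, Theorem \ref{recurrence}, is that for each auto-equivalence $\alpha$ and each $X$ there is a monic polynomial $\chi=\sum_j\chi_j(q)z^j$ over $\Z[q^{\pm1}]$ with
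\begin{equation}
\label{intro recurrence}
\sup_{n\in\Z}\ \Big\| \sum_j \chi_j(q)\, p(X,\alpha^{n+j}E) \Big\| <\infty \qquad\text{for all } E\in \D,
\end{equation}
where $\|\cdot\|$ is the sum of the moduli of the coefficients.

Suppose that $\sigma$ lies in a component of the stability space containing an algebraic stability condition. We deduce in Theorem \ref{growth} that the masses of the iterates of any object are either polynomially bounded or satisfy
\[
m_\sigma(\alpha^nE)\asymp n^d\lambda^n,
\]
where $(\lambda,d)$ belongs to a finite set depending only on $\alpha$. By Theorem \ref{arithmetic} each $\lambda$ is an algebraic unit of degree at most $r$, all of whose conjugates have modulus at most $e^{h_0(\alpha)}$. In particular $e^{h_0(\alpha)}$ is a weak Perron unit. This answers the question of \cite{DHKK} at $t=0$ for auto-equivalences of these categories, and shows that their entropies form a closed discrete set. For general $t$, Theorem \ref{curve} says that
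\[
\chi\big(e^t,e^{h_t(\alpha)}\big)=0 \qquad\text{or}\qquad h_t(\alpha)=\max\{\tau^-t,\tau^+t\},
\]
where $\tau^\pm$ are the shifting numbers. Thus the entropy follows an algebraic curve wherever it exceeds the piecewise-linear lower bound of \cite{FF,Woo}.

The proof rests on Theorem \ref{linear}, which says that $p(X,E)$ is a piecewise-linear function of the multiplicities in a presentation of $E$, with an error bounded in terms of $\sqrt{\dim\Hom^*(E,E)}$. Auto-equivalences preserve this quantity. Applying the estimate to a sum of consecutive iterates shows that a single linear piece serves for all of them. The piecewise-linear formula for \emph{generic} quiver representations is due to Crawley-Boevey \cite{CB}, and we extend it to special ones. The idea that iteration should settle on one linear piece comes from train tracks. For cluster transformations it was formulated as a hypothesis, sign stability, by Ishibashi and Kano \cite{IK}. No such hypothesis is needed here.

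Three questions are left open. Our first class is defined without passing to direct summands, so we do not cover every category of Rouquier dimension one. We do not show that $\tau^\pm$ are always rational, so the linear parts of the graph of $h_t(\alpha)$ are not known to be algebraic. Finally, for zero entropy we obtain polynomial growth but not a structure theorem.

Section \ref{background} introduces the categories and expresses entropy and mass through the polynomials $p(X,E)$. Section \ref{bounds} proves the piecewise-linear estimate, and Section \ref{dynamics} applies it to auto-equivalences.

\section{Entropy in One-dimensional Categories}
\label{background}

We fix the setting and recall what we need about entropy and mass.

\subsection{Conventions}
Triangulated categories are linear over an algebraically closed field $k$ and have dg enhancements. Auto-equivalences are exact and $k$-linear. We write $\hom(X,E)=\dim\Hom(X,E)$ and
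\[
p(X,E)=\sum_{d\in\Z}\hom(X[d],E)\,q^d,\qquad \hom^*(X,E)=p(X,E)(1).
\]
The notation $f\asymp g$ means that each of $f$ and $g$ is at most a constant multiple of the other. The number $p(X,E)(e^t)$ is subadditive on exact triangles in each variable. Hence if $X'$ lies in the thick subcategory generated by $X$ then $p(X',E)(e^t)\leq C\,p(X,E)(e^t)$ with $C$ independent of $E$, and similarly in the second variable.

\subsection{Two classes of categories}

\begin{definition}
A triangulated category $\D$ is \emph{generated in one step} by objects $Y_1,\ldots,Y_s$ if $\hom^*(E,E')<\infty$ for all $E,E'\in\D$, and every object is isomorphic to the cone of a morphism between finite direct sums of shifts of the $Y_i$.
\end{definition}

Allowing summands of such cones would give Rouquier dimension at most one \cite{Rou}.

\begin{examples}
\label{one step}
\begin{enumerate}
\item A finite-dimensional algebra $A$ is \emph{torsionless-finite} if, up to isomorphism, only finitely many indecomposable modules embed in projective modules. Representation-finite, hereditary and radical square zero algebras are examples; see \cite{Rin} for others. If $A$ also has finite global dimension then these modules generate $\D^b(A)$ in one step. Indeed, let $E$ be a bounded complex of projectives and $Z\subset E$ the subcomplex of cocycles. Then $Z$ and $E/Z$ have zero differential and their terms embed in projectives.
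\item An Ext-finite category is generated in one step if it has a semi-orthogonal decomposition into two derived categories of Dynkin quivers, since each of these has finitely many indecomposables up to shift.
\end{enumerate}
\end{examples}

Now let $Q$ be a quiver whose components have type $A$, $D$ or $E$, and let $N\geq2$. Let $\theta$ be a cofibrant complex of $kQ$-bimodules representing the functor $\tau^{-1}[N-2]$ on $\D^b(kQ)$, where $\tau$ is the Auslander--Reiten translation. The tensor algebra $\Gamma=T_{kQ}(\theta)$ is Keller's Calabi--Yau completion, and is quasi-isomorphic to the Ginzburg algebra \cite{Kel}. The dg modules with finite-dimensional total cohomology form an Ext-finite $N$-Calabi--Yau subcategory $\D^N(Q)\subset\per\Gamma$. It has a bounded t--structure whose heart is the module category of the finite-dimensional algebra $H^0(\Gamma)$. The simple objects $S_i$ are one-dimensional and spherical. Every auto-equivalence of $\per\Gamma$ preserves $\D^N(Q)$, and the twists about the $S_i$ are examples.

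\begin{definition}
\label{setting}
We call a non-zero category $\D$ \emph{one-dimensional} in either of the following cases, and attach to it a category $\T\supset\D$, objects $\Gamma$ and $G$, and an integer $r$.
\begin{enumerate}
\item[(A)] $\D$ is generated in one step by $s$ objects. Here $\T=\D$, the object $\Gamma=G$ is any split generator, and $r=2s$.
\item[(B)] $\D=\D^N(Q)$. Here $\T=\per\Gamma$ and $G=\bigoplus_iS_i$, and $r$ is the number of indecomposable $kQ$-modules.
\end{enumerate}
By an \emph{auto-equivalence} we always mean one of $\T$.
\end{definition}

From now on $\D$ is one-dimensional. In both cases $\T$ is Hom-finite, $\Gamma$ split-generates $\T$, $G$ split-generates $\D$, and $\hom^*(X,E)<\infty$ for $X\in\T$ and $E\in\D$.

\subsection{Entropy and mass}
The complexity $\delta_t(G,E)$ is the infimum of $\sum_ie^{d_it}$ over all ways of writing $E$ as a summand of an iterated extension of objects $G[d_i]$. The \emph{entropy} of $\alpha$ is $h_t(\alpha)=\lim_n\frac1n\log\delta_t(G,\alpha^nG)$ \cite{DHKK}. By \cite[Theorems 2.1.6 and 2.1.7]{FF} it is a convex real-valued function of $t$, the \emph{shifting numbers} $\tau^\pm=\lim_{t\to\pm\infty}h_t(\alpha)/t$ are finite, and
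\begin{equation}
\label{PL bounds}
0\leq h_t(\alpha)-\max\{\tau^-t,\tau^+t\}\leq h_0(\alpha).
\end{equation}

Let $\sigma$ be a stability condition \cite{Bri} with charge $Z$. If $E$ has Harder--Narasimhan factors $A_i$ of phases $\varphi_i$ then $m_{\sigma,t}(E)=\sum_i|Z(A_i)|e^{\varphi_it}$, and the \emph{mass} is $m_\sigma=m_{\sigma,0}$. One says $\sigma$ is \emph{algebraic} if its heart has finite length and finitely many simple objects. We call a component of the stability space \emph{algebraic} if it contains such a point. On an algebraic component the mass growth $h_{\sigma,t}(\alpha)=\limsup_n\frac1n\log m_{\sigma,t}(\alpha^nG)$ equals $h_t(\alpha)$ \cite{Ike}.

\begin{lemma}
\label{comparison}
For each $t$ we have $\delta_t(G,E)\asymp p(\Gamma,E)(e^t)$ as functions of $E\in\D$. If $\sigma$ lies in an algebraic component then $m_\sigma(E)\asymp\hom^*(\Gamma,E)$.
\end{lemma}
\begin{proof}
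Subadditivity gives $p(\Gamma,E)(e^t)\leq p(\Gamma,G)(e^t)\,\delta_t(G,E)$. In case (B) the reverse bound holds because $E$ is built from the composition factors of its cohomology.

In case (A) a change of generator alters both sides by bounded factors, so take $G=\bigoplus_i Y_i$. For any $E$ complete the evaluation map from $G_E=\bigoplus_d\Hom(G[d],E)\otimes G[d]$ to a triangle $G_E\to E\to E^+$. The second map is zero on $\Hom^*(G,-)$. Since $E$ is a cone of sums of shifts of the $Y_i$, the composite $E\to E^+\to E^{++}$ vanishes; this is the ghost lemma \cite{Rou}. Hence $E$ is a summand of an extension of $G_{E^+}$ by $G_E$, and evaluating at $q=e^t$ we have
\[
\delta_t(G,E)\leq p(G,E)+p(G,E^+)\leq \big(2+q\,p(G,G)\big)\,p(G,E).
\]

Let $\sigma$ be algebraic, and let $S$ be the sum of the simple objects of its heart. Their charges lie in a strictly convex cone, so the total length of the cohomology of $E$ is at most a multiple of $m_\sigma(E)$. This length bounds $\delta_0(S,E)$. Conversely $m_\sigma(E)\leq m_\sigma(S)\delta_0(S,E)$ because mass is subadditive \cite[Proposition 3.3]{Ike}. So $m_\sigma(E)\asymp\delta_0(S,E)\asymp\delta_0(G,E)$. Any other point of the component is at finite distance from $\sigma$ in Bridgeland's metric, and so has comparable masses.
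\end{proof}

\section{Linear Bounds for Poincar\'e Polynomials}
\label{bounds}

We present objects by representations of a quiver, and show that $p(X,E)$ is nearly determined by the dimension vector when $E$ has few self-extensions.

\subsection{Charts}
Let $R$ be a quiver with vertex set $\{1,\ldots,r\}\times\Z$ and finitely many arrows between any two vertices. Suppose we are given objects $P'_v,P_v\in\T$ and a morphism $c_v\colon P'_v\to P_v$ for each vertex $v$, and a morphism $c_a\colon P'_v\to P_w$ for each arrow $a\colon v\to w$. Suppose also that $(i,d)\mapsto(i,d+1)$ extends to an automorphism of $R$ which acts on these data as the shift. For a finite-dimensional representation $V$ of $R$ let $F(V)$ be the cone of
\[
f_V=\sum_v1\otimes c_v+\sum_aV_a\otimes c_a\ \colon\ \bigoplus_vV_v\otimes P'_v\longrightarrow\bigoplus_vV_v\otimes P_v.
\]
Then $F$ respects direct sums, and $F(V[1])\cong F(V)[1]$ where $V[1]$ is the translate of $V$. For $X\in\T$ we have
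\begin{equation}
\label{cone formula}
\hom(X,F(V))=\dim\coker\Hom(X,f_V)+\dim\ker\Hom(X,f_V[1]).
\end{equation}
We record the dimension vector as $x(V)\in\N[q^{\pm1}]^r$, with $i$th entry $\sum_d\dim V_{(i,d)}\,q^d$.

\begin{definition}
These data form a \emph{chart} if each object of $\D$ is isomorphic to some $F(V)$. A \emph{window} for $X\in\T$ is a set of vertices $I=\{(i,d):|d|\leq w\}$ such that
\[
\hom(X,F(V))=\hom(X,F(V|_I))\qquad\text{for all }V,
\]
where $V|_I$ is obtained by replacing the spaces outside $I$ by zero. Its \emph{size} is
\[
\sum_{v\in I}\ \sum_{j=0,1}\hom\big(X,(P_v\oplus P'_v)[j]\big).
\]
\end{definition}

\begin{proposition}
\label{charts}
There is a chart in which every $X\in\T$ has a window. For each auto-equivalence $\alpha$ there is a constant $C$ such that, for all $m\in\Z$, the object $\alpha^{-m}\Gamma$ has a window of size at most $C(1+|m|)\hom^*(\Gamma,\alpha^mG)$.
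\end{proposition}
\begin{proof}
In case (A) assign $(P'_v,P_v)=(0,Y_i[d])$ to the vertex $(i,d)$ and $(Y_i[d],0)$ to the vertex $(s+i,d)$. Let the $c_a$ run through bases of the spaces $\Hom(P'_v,P_w)$. This is a chart. By (\ref{cone formula}) any $I$ is a window for $X$ provided that it contains each $v$ with $\Hom(X,(P_v\oplus P'_v)[j])\neq0$ for $j=0$ or $1$. Its size is at most $4\sum_i\hom^*(X,Y_i)$, which gives the bound.

In case (B) let $M_1,\ldots,M_r$ be projective resolutions of the indecomposable $kQ$-modules and put $M_{(i,d)}=M_i[d]$. The $M_v$ are the indecomposables of $\D^b(kQ)$. Set
\[
P_v=M_v\otimes_{kQ}\Gamma,\qquad P'_v=M_v\otimes_{kQ}\theta\otimes_{kQ}\Gamma,
\]
and let $c_v$ be induced by the inclusion $\theta\otimes\Gamma\subset\Gamma$. Let the $c_a$ be induced by chain maps representing bases of the spaces $\Hom_{\D^b(kQ)}(M_v\otimes\theta,M_w)$. The standard bimodule resolution of a tensor algebra gives, for $E\in\D$, a triangle
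\[
E\otimes_{kQ}\theta\otimes_{kQ}\Gamma\longrightarrow E\otimes_{kQ}\Gamma\longrightarrow E
\]
whose first map is the inclusion minus the map induced by the action $E\otimes\theta\to E$. As $E$ is a sum of objects $M_v$ in $\D^b(kQ)$, this exhibits $E$ as some $F(V)$.

The Auslander--Reiten quiver $\Z Q$ has an integer-valued level function which increases by one along each of its arrows. Each level contains finitely many $M_v$, non-zero morphisms do not lower the level, and $\theta$ strictly raises it. On each component the shift raises it by the Coxeter number. Hence the arrows of $R$ strictly raise the level, and the part of $V$ above any given level is a subrepresentation.

By construction $F$ takes short exact sequences to triangles. It takes the simple representation at $v$ to a module $\overline M_v\in\D$ which is quasi-isomorphic to $M_v$ over $kQ$. Given $X$, choose an interval $J$ of levels outside which $\Hom(X,\overline M_v[j])=0$ for $|j|\leq1$. Then $\hom(X,F(V))$ depends only on the subquotient of $V$ with levels in $J$. So any $I$ containing the vertices with levels in $J$ is a window.

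For $X=\alpha^{-m}\Gamma$ we may take $w=O(1+|m|)$, because $\alpha^{\pm1}$ moves the range of cohomological degrees of an object by a bounded amount. It remains to bound each term in the size by a multiple of $\hom^*(X,G)=\hom^*(\Gamma,\alpha^mG)$. Over $kQ$ both $P_v$ and $P'_v$ are sums of the pairwise non-isomorphic indecomposables $M_v\otimes\theta^{\otimes n}$. Hence the dimensions of their cohomology groups are bounded independently of $v$ and of the degree. Moreover any $X\in\per\Gamma$ is an iterated extension of $\hom^*(X,G)$ shifts of indecomposable summands of $\Gamma$. To see this, lift a projective cover of the top cohomology of $X$. Passing to the cone lowers $\hom^*(X,G)$ by the number of summands in the cover, and we conclude by induction. These two facts give the bound.
\end{proof}

We fix this chart, and write $\Rep(x)$ for the affine space of representations with dimension vector $x$.

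\subsection{Kernels of linear pencils}
Consider a finite quiver, finite-dimensional spaces $U_v$ and $W_v$, linear maps $c_v\colon U_v\to W_v$, and linear maps $c_a\colon U_v\to W_w$ for arrows $a\colon v\to w$. A representation $V$ determines
\[
M(V)=\sum_v1\otimes c_v+\sum_aV_a\otimes c_a\ \colon\ \bigoplus_vV_v\otimes U_v\longrightarrow\bigoplus_vV_v\otimes W_v.
\]
For a collection $U'$ of subspaces $U'_v\subset U_v$ put
\[
(cU')_w=c_w(U'_w)+\sum_{a\colon v\to w}c_a(U'_v),\qquad \epsilon(U')_v=\dim U'_v-\dim(cU')_v,
\]
and let $\kappa(x)=\max_{U'}\epsilon(U')\cdot x$. This is a maximum of finitely many integral linear forms. For generic $V$ the next lemma is a version of the theorem of \cite{CB}. What we need is the dependence on the codimension.

\begin{lemma}
\label{pencil}
Every $V\in\Rep(x)$ satisfies $\dim\ker M(V)\geq\kappa(x)$. If $\dim\ker M\geq e$ on a non-empty closed subset $Z\subset\Rep(x)$ of codimension $\gamma$ then
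\[
e\leq\kappa(x)+(1+u^2)(1+\sqrt\gamma),\qquad\text{where } u=\sum_v\dim U_v.
\]
\end{lemma}
\begin{proof}
The first claim holds because $M(V)$ maps $\bigoplus V_v\otimes U'_v$ into $\bigoplus V_v\otimes(cU')_v$.

For $b\geq1$ let $\mathcal Y$ be the variety of pairs $(V,z)$ with $z\in(\ker M(V))^b$. Then
\[
\dim\mathcal Y\geq\dim\Rep(x)-\gamma+be.
\]
Write $z=(z_v)$ with $z_v\in V_v\otimes U_v^b$, and let $U'_v\subset U_v^b$ be the smallest subspace with $z_v\in V_v\otimes U'_v$. Define $cU'$ and $\epsilon(U')$ using $b$ copies of each map. The collection $U'$ varies in finitely many products of Grassmannians of dimension at most $b^2u^2$. For fixed $U'$ the element $z$ varies in a space of dimension $\sum_vx_v\dim U'_v$.

For fixed $z$ the conditions on $V$ are the affine-linear equations
\[
(1\otimes c_w)z_w+\sum_{a\colon v\to w}(V_a\otimes c_a)z_v=0,
\]
and those for different $w$ involve different arrows. By minimality of $U'$, the second term ranges over all of $V_w\otimes\sum_ac_a(U'_v)$ as $V$ varies. If there is a solution then, again by minimality, $c_w(U'_w)\subset\sum_ac_a(U'_v)$. So the solution set is empty or has codimension $\sum_wx_w\dim(cU')_w$. Therefore
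\[
\dim\mathcal Y\leq\dim\Rep(x)+b^2u^2+\max_{U'\subset U^b}\epsilon(U')\cdot x.
\]

Filter $U^b$ and $W^b$ by the number of coordinates used. If $U'_1,\ldots,U'_b\subset U$ are the graded pieces of $U'$ then $cU'_i$ is contained in the $i$th graded piece of $cU'$. So $\epsilon(U')\leq\sum_i\epsilon(U'_i)$ in each coordinate, and the maximum above is at most $b\kappa(x)$. Comparing the two estimates gives $e\leq\kappa(x)+\gamma/b+bu^2$. Take $b=\lfloor\sqrt\gamma\rfloor+1$.
\end{proof}

\subsection{Deformations}
The codimension is controlled by self-extensions. The proof is the standard construction of a Kuranishi family, for which see \cite{GM}.

\begin{lemma}
\label{deformation}
Let $V\in\Rep(x)$ and $X_1,\ldots,X_n\in\T$. The closed set
\[
Z=\{V'\in\Rep(x):\hom(X_i,F(V'))\geq\hom(X_i,F(V))\text{ for all }i\}
\]
has codimension at most $e=\hom(F(V),F(V)[1])$.
\end{lemma}
\begin{proof}
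By (\ref{cone formula}) the set $Z$ is cut out by minors of the matrices $\Hom(X_i,f_{V'}\oplus f_{V'}[1])$. Represent the $c_v$ and $c_a$ by cocycles in the enhancement, regard $F(V)$ as a twisted complex, and let $(\cE,\partial)$ be its endomorphism dg algebra. Moving $V$ in $\Rep(x)$ adds to the twisted differential a cocycle of degree one which depends linearly on the displacement. Any two such cocycles compose to zero. So if $(\cO,\fm)$ is the completed local ring of $\Rep(x)$ at $V$ we obtain $g\in\cE^1\ctensor\fm$ with $\partial g+g^2=0$.

Write $\cE^1=B\oplus H\oplus C$, where $B$ is the space of coboundaries and $B\oplus H$ that of cocycles. Thus $\dim H=e$. Conjugating $\partial+g$ by $1+y$, with $y\in\cE^0\ctensor\fm^j$, changes $g$ by $-\partial y$ modulo $\fm^{j+1}$. By successive approximation $\partial+g$ is conjugate to $\partial+g'$ with $g'\in(H\oplus C)\ctensor\fm$.

Let $\mathfrak p$ be a prime of $\cO$ which is minimal over the $e$ coordinates of the $H$-component of $g'$, and put $\cO'=\cO/\mathfrak p$. By Krull's theorem $\dim\cO'\geq\dim\Rep(x)-e$. Over $\cO'$ the element $g'$ has coefficients in $C$ and satisfies $\partial g'=-g'^2$. Since $\partial$ is injective on $C$, induction on the order of vanishing gives $g'=0$ over $\cO'$.

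Hence the complex of morphisms from $X_i$ to the deformed cone over $\cO'$ is isomorphic to the undeformed one, and its $H^0$ is free of rank $\hom(X_i,F(V))$. This $H^0$ is also an extension of the kernel by the cokernel appearing in (\ref{cone formula}), computed over $\cO'$. Passing to the fraction field of $\cO'$ shows that the minors defining $Z$ lie in $\mathfrak p$. So $\dim Z\geq\dim\cO'$.
\end{proof}

\subsection{The estimate}

\begin{theorem}
\label{linear}
For each $X\in\T$ there is a finite set $L_X\subset\Z[q^{\pm1}]^r$ and a constant $C_X$ such that the following hold whenever $E=F(V)\in\D$.
\begin{enumerate}
\item For every $\ell\in L_X$ the Laurent polynomial $p(X,E)-\ell\cdot x(V)$ has non-negative coefficients.
\item For some $\ell\in L_X$ we have $\|p(X,E)-\ell\cdot x(V)\|\leq C_X\big(1+\sqrt{\hom^*(E,E)}\big)$.
\end{enumerate}
Given a window for $X$, we may choose $L_X$ so that the entries of each $\ell(1)\in\Z^r$ have modulus at most twice its size.
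\end{theorem}
\begin{proof}
Let $I=\{|d|\leq w\}$ be a window. Apply Lemma \ref{pencil} to the full subquiver on $I$, with
\[
U_v=\Hom(X,P'_v\oplus P'_v[1]),\qquad W_v=\Hom(X,P_v\oplus P_v[1])
\]
and the maps induced by the chart. By (\ref{cone formula}),
\[
\hom(X,F(V))=\dim\ker M(V|_I)+\sum_{v\in I}\big(\hom(X,P_v)-\hom(X,P'_v)\big)\dim V_v.
\]
Adding the last linear form to each $\epsilon(U')$ gives finitely many integral forms $\phi=(\phi_{i,d})$ with $\hom(X,F(V))\geq\phi(\dim V|_I)$ for all $V$. Let $L_X$ consist of the corresponding vectors $\ell$ with $\ell_i=\sum_d\phi_{i,d}\,q^{-d}$. The bound on $\ell(1)$ is immediate. The coefficient of $q^d$ in $\ell\cdot x(V)$ is $\phi(\dim V[-d]|_I)$, so the inequality for $V[-d]$ proves (1).

Now put $\overline V=\bigoplus_{d\in\Z}V[-d]|_I$, which is a finite sum. Then
\[
\hom(X,F(\overline V))=\hom^*(X,E)\qquad\text{and}\qquad\phi(\dim\overline V)=\ell(1)\cdot x(V)(1).
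\]
Let $Z\subset\Rep(\dim\overline V)$ be the locus where $\hom(X,F(-))\geq\hom^*(X,E)$. By (1) the norm in (2) is the value at $q=1$. So (2) follows from Lemma \ref{pencil} once we show that
\begin{equation}
\label{codimension}
\codim Z\leq(2w+1)\hom^*(E,E).
\end{equation}

For large $n$ let $V^{(n)}=\bigoplus_{|d|\leq n}V[-d]$. There is a constant $n_0$ such that $V^{(n)}[-j]|_I\cong\overline V$ whenever $|j|\leq n-n_0$. Let $\Sigma$ be the set of multiples of $2w+1$ in this range. The translates of $I$ by the elements of $\Sigma$ are disjoint, so restriction to them is a linear surjection
\[
\Rep(\dim V^{(n)})\longrightarrow\Rep(\dim\overline V)^\Sigma.
\]
The preimage of $Z^\Sigma$ is the closed set which Lemma \ref{deformation} attaches to $V^{(n)}$ and the objects $X[j]$ for $j\in\Sigma$. Therefore
\[
|\Sigma|\codim Z\leq\hom\big(F(V^{(n)}),F(V^{(n)})[1]\big)\leq(2n+1)\hom^*(E,E).
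\]
Letting $n\to\infty$ gives (\ref{codimension}).
\end{proof}

\begin{corollary}
\label{common}
Let $E_j=F(V_j)$ be finitely many objects of $\D$, with direct sum $E$. For each $X\in\T$ there is a single $\ell\in L_X$ such that
\[
\|p(X,E_j)-\ell\cdot x(V_j)\|\leq C_X\big(1+\sqrt{\hom^*(E,E)}\big)\qquad\text{for all }j.
\]
\end{corollary}
\begin{proof}
Choose $\ell$ for $\bigoplus_jV_j$ by Theorem \ref{linear}(2). The differences for the $E_j$ have non-negative coefficients, and they add up to the difference for $E$.
\end{proof}

\section{Growth under Auto-equivalences}
\label{dynamics}

We fix an auto-equivalence $\alpha$, prove the recurrence (\ref{intro recurrence}), and draw out its consequences.

\subsection{The recurrence}

\begin{theorem}
\label{recurrence}
For each $X\in\T$ there is a polynomial $\chi=\sum_{j=0}^K\chi_j(q)z^j$ with coefficients in $\Z[q^{\pm1}]$ and $\chi_K=1$ such that, for every $E\in\D$,
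\[
\sup_{n\in\Z}\ \Big\|\sum_{j=0}^K\chi_j(q)\,p(X,\alpha^{n+j}E)\Big\|<\infty.
\]
\end{theorem}
\begin{proof}
Put $L_i=L_{\alpha^{-i}X}$. The module $\Z[q^{\pm1}]^r$ is Noetherian, so in any sequence $(\ell_0,\ell_1,\ldots)\in\prod_{i\geq0}L_i$ some term is a $\Z[q^{\pm1}]$-linear combination of the earlier ones. The sets $L_i$ are finite, so by K\"onig's lemma there is an $m$ such that this always happens at an index at most $m$. Hence there is a finite set $\Psi$ of monic polynomials $\psi=\sum_i\psi_i(q)z^i$ of degree at most $m$ such that each $(\ell_0,\ldots,\ell_m)\in L_0\times\cdots\times L_m$ satisfies $\sum_i\psi_i\ell_i=0$ for some $\psi\in\Psi$. Let $\chi$ be the product of the elements of $\Psi$, and $K$ its degree.

Fix $E$, write $p_n=p(X,\alpha^nE)$, and choose $V_n$ with $F(V_n)\cong\alpha^nE$. The total dimension of the self-extensions of $\bigoplus_{j=0}^K\alpha^{n+j}E$ does not depend on $n$. So for each $n$ Corollary \ref{common} provides $\ell_i\in L_i$ with
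\[
p_{n+j+i}=p(\alpha^{-i}X,\alpha^{n+j}E)=\ell_i\cdot x(V_{n+j})+O(1)\qquad(0\leq i\leq m,\ 0\leq j\leq K),
\]
where $O(1)$ denotes a term whose norm is bounded independently of $n$. Choose $\psi\in\Psi$ with $\sum_i\psi_i\ell_i=0$. Then $\sum_i\psi_i\,p_{n+j+i}=O(1)$ for $0\leq j\leq K$. Multiply the $j$th of these relations by the coefficient of $z^j$ in $\chi/\psi$ and add. As $\Psi$ is finite, the result is $\sum_j\chi_jp_{n+j}=O(1)$.
\end{proof}

From now on $\chi$ and $K$ refer to the case $X=\Gamma$.

\subsection{Growth of objects}
A \emph{trigonometric polynomial} is a finite sum $T(n)=\sum_\zeta c_\zeta\zeta^n$ with $|\zeta|=1$. Its mean is $c_1$. By the Vandermonde determinant,
\begin{equation}
\label{vandermonde}
\text{if $T(n_i+j)\to0$ as $i\to\infty$ for every $j\geq0$, then $T=0$.}
\end{equation}

\begin{lemma}
\label{sequences}
Let $a_n\geq0$ satisfy $\sum_j\psi_ja_{n+j}=O(\mu^n)$ as $n\to\infty$, where $\mu>0$ and $\psi\in\R[z]$ is monic of degree $m$. Then either $a_n=O(n^m\mu^n)$ or
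\[
a_n=n^d\lambda^n\big(T(n)+o(1)\big),
\]
where $\lambda>\mu$ is a root of $\psi$, the integer $d$ satisfies $0\leq d<m$, and $T$ is a trigonometric polynomial with positive mean.
\end{lemma}
\begin{proof}
Suppose $b_{n+1}-\zeta b_n=O(n^i\mu^n)$. Summing gives $b_n=O(n^{i+1}\mu^n)$ when $|\zeta|\leq\mu$, and $b_n=c\zeta^n+O(n^i\mu^n)$ when $|\zeta|>\mu$. Treating the linear factors of $\psi$ in turn we obtain
\[
a_n=\sum_{|\zeta|>\mu}f_\zeta(n)\zeta^n+O(n^m\mu^n),
\]
where $\zeta$ runs over roots of $\psi$ and $f_\zeta$ is a polynomial of degree less than the multiplicity of $\zeta$. If the sum is non-zero, its leading terms have the form $n^d\lambda^nT(n)$ with $T\neq0$. The sequence $a_n/n^d\lambda^n$ is bounded and non-negative, and its square has mean $\sum|c_\zeta|^2>0$. So its own mean $c_1$ is positive, and in particular $\lambda$ is a root.
\end{proof}

\begin{theorem}
\label{growth}
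For each $E\in\D$, as $n\to\infty$ either
\[
\hom^*(\Gamma,\alpha^nE)=O(n^K)\qquad\text{or}\qquad\hom^*(\Gamma,\alpha^nE)\asymp n^d\lambda^n,
\]
where $\lambda>1$ is a root of $\chi(1,z)$ and $d$ is an integer with $0\leq d<K$. The same holds for $m_\sigma(\alpha^nE)$ when $\sigma$ lies in an algebraic component.
\end{theorem}
\begin{proof}
Put $a_n=\hom^*(\Gamma,\alpha^nE)$ and apply Theorem \ref{recurrence} and Lemma \ref{sequences} with $\mu=1$. In the second case of the lemma we must show that $a_n/n^d\lambda^n$ is bounded away from zero. As $\Gamma$ split-generates $\T$ we have $a_{n+1}=\hom^*(\alpha^{-1}\Gamma,\alpha^nE)\leq Ca_n$. So if the ratio tended to zero along $n_i$ it would do so along each $n_i+j$, contradicting (\ref{vandermonde}). The last statement follows from Lemma \ref{comparison}.
\end{proof}

In the second case we call $(\lambda,d)$ the \emph{growth type} of $E$, and $\lambda$ its \emph{growth rate}.

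\begin{corollary}
\label{filtration}
There is a finite chain $\D_0\subsetneq\D_1\subsetneq\cdots\subsetneq\D_m=\D$ of thick subcategories such that $\D_0$ consists of the objects of polynomially bounded growth, and all objects of $\D_i\setminus\D_{i-1}$ have the same growth type $(\lambda_i,d_i)$. The chain is preserved by every auto-equivalence commuting with $\alpha$.
\end{corollary}
\begin{proof}
Order the finitely many growth types which occur lexicographically. Let $\D_i$ consist of the $E$ with $\hom^*(\Gamma,\alpha^nE)=O(n^{d_i}\lambda_i^n)$. This is thick by subadditivity. It is invariant because $\hom^*(\Gamma,\beta E)\asymp\hom^*(\Gamma,E)$ for any fixed auto-equivalence $\beta$.
\end{proof}

In particular the growth filtration of \cite{FFHKL} is finite on an algebraic component. There are three possibilities. If $m=0$ then $h_0(\alpha)=0$ and all masses grow at most polynomially. If $\D_0=0$ and $\lambda_1=\lambda_m$ then $\alpha$ is pseudo-Anosov in the sense of \cite{FFHKL}. Otherwise the objects which grow at less than the maximal exponential rate form a proper non-zero invariant thick subcategory. When $h_0(\alpha)>0$ the polynomial entropy of \cite{FFO} is the integer $d_m$.

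\subsection{Arithmetic of growth rates}
We obtain more precise information from the limit of the rescaled iterates. This limit is a rank function in the sense of \cite{CL}, and plays the part of the invariant lamination.

\begin{theorem}
\label{arithmetic}
Let $E\in\D$ have growth type $(\lambda,d)$. Then the limit
\[
\rho(X)=\lim_{m\to\infty}\frac1m\sum_{n=1}^m\frac{\hom^*(X,\alpha^nE)}{n^d\lambda^n}
\]
exists for each $X\in\T$. It satisfies $\rho(\Gamma)>0$ and $\rho(\alpha^{-1}X)=\lambda\rho(X)$, and its values generate a free abelian group of rank at most $r$. The number $\lambda$ is an algebraic unit of degree at most $r$, and each Galois conjugate $\lambda'$ satisfies
\[
e^{-h_0(\alpha^{-1})}\leq|\lambda'|\leq e^{h_0(\alpha)}.
\]
\end{theorem}
\begin{proof}
The sequence $\hom^*(X,\alpha^nE)$ is $O(n^d\lambda^n)$. By Theorem \ref{recurrence} for $X$ and Lemma \ref{sequences} it equals $n^d\lambda^n(T_X(n)+o(1))$ for a trigonometric polynomial $T_X$, possibly zero. Then $\rho(X)$ is the mean of $T_X$. We have seen that $\rho(\Gamma)>0$, and the scaling follows from $T_{\alpha^{-1}X}(n)=\lambda T_X(n+1)$.

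For each $i\geq1$ choose $n_i\geq i$ so that the object $E_i=\bigoplus_{j=0}^i\alpha^{n_i+j}E$ has $\hom^*(E_i,E_i)\leq\lambda^{n_i}$. This is possible because the left side does not depend on $n_i$. Choose $V_n$ with $F(V_n)\cong\alpha^nE$. For each $X$ Corollary \ref{common}, evaluated at $q=1$, gives $\ell_X^i\in\Z^r$ with
\[
\big|\hom^*(X,\alpha^{n_i+j}E)-\ell_X^i\cdot x(V_{n_i+j})(1)\big|\leq 2C_X\lambda^{n_i/2}\qquad(0\leq j\leq i).
\]
For fixed $X$ the vector $\ell_X^i$ takes finitely many values. Let $\ell_X$ be its limit along a fixed non-principal ultrafilter.

Suppose that $\sum_Xb_X\ell_X=0$ is a finite relation with integer coefficients. Then $\sum_Xb_X\ell_X^i=0$ for infinitely many $i$, and along these $\sum_Xb_XT_X(n_i+j)\to0$ for every $j\geq0$. By (\ref{vandermonde}) we have $\sum_Xb_XT_X=0$, and so $\sum_Xb_X\rho(X)=0$. Thus $\ell_X\mapsto\rho(X)$ extends to a homomorphism from a subgroup of $\Z^r$ onto the subgroup of $\R$ generated by the values of $\rho$. The latter is therefore free of rank at most $r$. It contains $\rho(\Gamma)\,\Z[\lambda^{\pm1}]$, so $\lambda$ and $\lambda^{-1}$ are algebraic integers of degree at most $r$.

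Restrict this homomorphism to the span of the vectors $\ell_{\alpha^{-m}\Gamma}$, divide by $\rho(\Gamma)$, and compose with the embedding $\Q(\lambda)\to\C$ taking $\lambda$ to $\lambda'$. We obtain a homomorphism sending $\ell_{\alpha^{-m}\Gamma}$ to $\lambda'^m$, and it is the restriction of a linear form on $\C^r$. We may use the windows of Proposition \ref{charts} in Theorem \ref{linear}. Then
\[
|\lambda'|^m\leq C(1+|m|)\hom^*(\Gamma,\alpha^mG)\qquad\text{for all }m\in\Z.
\]
Let $m\to\pm\infty$ and apply Lemma \ref{comparison}.
\end{proof}

Recall that a real algebraic integer $\lambda\geq1$ is \emph{weak Perron} if no conjugate has larger modulus.

\begin{corollary}
\label{entropy}
The number $e^{h_0(\alpha)}$ is a weak Perron unit of degree at most $r$. The entropies $h_0(\alpha)$ of all auto-equivalences lie in a closed discrete subset of $[0,\infty)$ which depends only on $r$. In particular there is a constant $\epsilon_r>0$ such that any $\alpha$ with $h_0(\alpha)>0$ which preserves an algebraic component moves every point of that component a distance at least $\epsilon_r$.
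\end{corollary}
\begin{proof}
By Lemma \ref{comparison} the number $e^{h_0(\alpha)}$ is either $1$ or the growth rate of $G$, so Theorem \ref{arithmetic} applies. Only finitely many algebraic integers have bounded degree and bounded conjugates. The last claim holds because $d(\sigma,\alpha\sigma)\geq h_{\sigma,0}(\alpha)$ in Bridgeland's metric \cite[\S4]{Woo}.
\end{proof}

When $\D$ is smooth and proper we have $h_0(\alpha^{-1})=h_0(\alpha)$ \cite[Lemma 2.11]{FFO}. The conjugates of $\lambda=e^{h_0(\alpha)}$ then lie in the annulus $\lambda^{-1}\leq|z|\leq\lambda$, as do those of the stretch factor of a pseudo-Anosov diffeomorphism.

\subsection{The spectral curve}

\begin{theorem}
\label{curve}
If $h_t(\alpha)>\max\{\tau^-t,\tau^+t\}$ then $\chi(e^t,e^{h_t(\alpha)})=0$. The function $h_t(\alpha)$ is real analytic outside a finite subset of $\R$. If the inequality holds for all $t>0$ then $\tau^+$ is rational, and if it holds for all $t<0$ then $\tau^-$ is rational.
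\end{theorem}
\begin{proof}
We treat $t\geq0$; for $t\leq0$ use lowest degrees in place of highest. Put $p_n=p(\Gamma,\alpha^nG)$, so that $h_t(\alpha)=\lim_n\frac1n\log p_n(e^t)$ by Lemma \ref{comparison}. For $u>0$ we have $e^{u\deg p_n}\leq p_n(e^u)$, whence $\limsup_n\frac1n\deg p_n\leq h_u(\alpha)/u$. Letting $u\to\infty$ gives $\deg p_n\leq\tau^+n+o(n)$.

By Theorem \ref{recurrence} the Laurent polynomial $\sum_j\chi_jp_{n+j}$ has bounded norm, and its degree is at most $\tau^+n+o(n)$. Its value at $e^t$ is therefore $O(\mu^n)$ for any $\mu>e^{\tau^+t}$. If $h_t(\alpha)>\tau^+t$ we can choose such a $\mu$ with $\mu<e^{h_t(\alpha)}$. Then the second case of Lemma \ref{sequences} applies to $p_n(e^t)$, with $\lambda=e^{h_t(\alpha)}$. This proves the first claim.

By convexity and (\ref{PL bounds}) the function $h_t(\alpha)-\tau^+t$ is non-negative and non-increasing for $t\geq0$, and symmetrically for $t\leq0$. So the inequality holds on an open interval, possibly empty, and $h_t(\alpha)=\max\{\tau^-t,\tau^+t\}$ outside it. On that interval $e^{h_t(\alpha)}$ is a continuous root of $\chi(e^t,z)$. It is analytic away from the finitely many zeros of the discriminant of the square-free part of $\chi$. If the interval is unbounded above, this root has a Puiseux expansion at $q=\infty$, and its leading exponent is $\tau^+$.
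\end{proof}

\begin{example}[Spherical twists]
Let $\Phi$ be the twist about $S_1\in\D^N(Q)$, and let $S_2$ be a simple object with $\Hom(S_1,S_2[1])\neq0$. The triangles $\Phi^jS_2\to\Phi^{j+1}S_2\to S_1[j(1-N)]$ give
\[
p(\Gamma,\Phi^nS_2)=1+\sum_{j=0}^{n-1}q^{j(1-N)}\qquad(n\geq0).
\]
Applying $z-1$ leaves a single monomial. This has bounded norm, yet it carries the full exponential growth when $t<0$. This is why a recurrence with bounded error says nothing where $h_t$ equals its lower bound.
\end{example}

\begin{example}[Artin--Tits groups]
Take $k=\C$. Every Artin--Tits group of finite type acts on a category $\D^2(Q)$ by products of spherical twists; for the types which are not simply laced see \cite{HLY}. By Theorems \ref{growth} and \ref{arithmetic} each element has finitely many growth rates, all of them algebraic units, and its mass growth with parameter is described by Theorem \ref{curve}. In type $E_8$, for example, every growth rate has degree at most $120$. This extends the algebraicity known in type $A$ and in rank two to all finite types.
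\end{example}

\begin{example}[Milnor fibres]
Over $\C$, the wrapped Fukaya category of the Milnor fibre of a simple singularity of complex dimension $N\geq2$ is $\per\Gamma$ \cite{LU}. Compact exact Lagrangian branes $L$ and $L'$ define objects of $\D^N(Q)$, and a compactly supported symplectomorphism $\varphi$ defines an auto-equivalence. By Theorem \ref{recurrence} with $X=L$, the ranks of the Floer groups $HF^*(L,\varphi^nL')$ satisfy a monic integral recurrence up to bounded error. By Lemma \ref{sequences} they are polynomially bounded or their exponential growth rate is an algebraic integer.
\end{example}

\begin{example}[Serre functors]
Let $A$ be a torsionless-finite algebra of finite global dimension, for instance a representation-finite one, and take $\Gamma=A$. The $n$th power of the Serre functor sends $A$ to the $n$th derived tensor power of the dual bimodule $A^*$. The total dimension of its cohomology is therefore either polynomially bounded or comparable to $n^d\lambda^n$ for a weak Perron unit $\lambda>1$. For a wild path algebra $\lambda$ is the spectral radius of the Coxeter transformation \cite{DHKK}.
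\end{example}

\end{document}
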